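\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ac}{\mathbf{A}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\ab}{\mathscr{A}b}
\newcommand{\la}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Brown representability fails by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casacuberta and Neeman showed that the acyclic complexes over an abelian
category of Freyd form a localizing and colocalizing subcategory which
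admits no Bousfield localization or colocalization, and which fails Brown
representability in both variances. We give an elementary proof of their
theorem. The failure of Brown representability comes down to the absence
of nonzero maps between two complexes when some scalar acts as $0$ on one
and as $1$ on the other.
\end{abstract}

\maketitle

\section*{Introduction}

Brown's representability theorem \cite{Brown} has versions for large
families of triangulated categories; see \cite{Neeman}. Casacuberta and
Neeman \cite{CN} showed that some hypothesis beyond the existence of
products and coproducts is needed. Their example also shows that a
localizing subcategory may have no Bousfield localization. Later Modoi and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} found examples of both phenomena among
complexes of abelian groups, using deeper facts about infinite abelian
groups and Mittag-Leffler modules.

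The purpose of this note is to give a simpler proof of the result of
\cite{CN}. It concerns an abelian category $\ca$ which goes back to Freyd
\cite{Freyd}, together with its homotopy category $\K(\ca)$, the
subcategory $\Ac(\ca)$ of acyclic complexes, and the derived category
$\D(\ca)$.

\begin{maintheorem}[Casacuberta--Neeman]
Freyd's category $\ca$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item
Small products, coproducts and filtered colimits exist and are exact in
$\ca$, so {\rm [AB5]} and {\rm [AB$4^*$]} hold.
\item
The morphisms $\zz\la\Sigma\zz$ in $\D(\ca)$ do not form a small set.
\item
The category $\K(\ca)$ has small products and coproducts, and its
triangulated subcategory $\Ac(\ca)$ is closed under both. The pair
$\Ac(\ca)\subset\K(\ca)$ has no Bousfield localization and no Bousfield
colocalization.
\item
Brown representability fails for $\Ac(\ca)$ and for $\Ac(\ca)^{\rm op}$.
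\end{enumerate}
\end{maintheorem}

In \cite{CN} these statements form a chain. Part (ii) comes from the
identification of $\Ext^1$ with morphisms in $\D(\ca)$, and (iii) and (iv)
are then deduced using the theory of Bousfield localization
\cite[9.1.16, 9.1.18, 9.1.19]{Neeman}. A second proof of (iv) given there
still goes through (ii), by the calculus of fractions. We use none of
these tools. The main point is that (iv) follows directly from the
pigeonhole principle, independently of (ii) and (iii). The argument treats
both variances at once, and shows that they fail for $\K(\ca)$ as well.

For (ii) and (iii) we keep Freyd's extensions and the size obstruction of
\cite{CN}, and only shorten the deductions; Freyd's example is also
discussed in \cite{Krause}. Our proof of (iv) has two antecedents. Freyd
observed that the forgetful functor from his category to abelian groups
has no adjoint on either side (see the foreword to the reprint of
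\cite{Freyd}, and \cite[\S2]{Chirvasitu}), and our non-representable
functors are built from this forgetful functor. A proper class of objects,
orthogonal to larger and larger subcategories, is used to obstruct
representability in \cite[\S1]{MS}, and our complexes $E_i$ play a similar
role.

\section{Construction and proof}

We fix a universe, as in \cite[I.6]{MacLane}, and call its members small.
Let $I$ be the class of small ordinals; all that matters is that $I$ is
too large to inject into a small set. Put $R=\zz[x_i\mid i\in I]$, and let
$\ca$ be the category of $R$-modules whose underlying abelian group is
small. To give such a module is to give a small abelian group with
commuting endomorphisms $x_i$. We write $\zz$ for the integers with every
$x_i$ acting as zero, and $\ab$ for the category of small abelian groups.

Small limits and colimits in $\ca$ are formed on the underlying groups,
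where the $x_i$ act by functoriality. So $\ca$ is an abelian category with
small $\Hom$-sets, and it inherits property (i) from $\ab$.

Complexes are graded cohomologically, and modules are placed in degree
zero. The triangulated category $\K(\ca)$ has small $\Hom$-sets. It has
small products and coproducts, formed degreewise, because chain maps and
homotopies into a product, or out of a coproduct, are given componentwise.
By (i) the full triangulated subcategory $\Ac(\ca)$ is closed under both,
which is to say that it is \emph{colocalizing} and \emph{localizing}. Let
\[
Q\colon\K(\ca)\la\D(\ca)=\K(\ca)/\Ac(\ca)
\]
be the quotient functor. It is a triangulated functor, and it is universal
among functors inverting the quasi-isomorphisms.

\begin{lemma}\label{large}
The morphisms $\zz\la\Sigma\zz$ in $\D(\ca)$ do not form a small set.
\end{lemma}

\begin{proof}
Following Freyd \cite[Exercise~6A]{Freyd}, let $M_i=\zz[\e]/(\e^2)$, where
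$x_i$ acts as multiplication by $\e$ and the other variables act as zero.
The maps $u(1)=\e$ and $p(m+n\e)=m$ form a short exact sequence. Thus the
cone of $u$ is quasi-isomorphic to $\zz$, and we obtain a triangle
\[
\zz\stackrel{u}{\la}M_i\stackrel{p}{\la}\zz
\stackrel{\delta_i}{\la}\Sigma\zz
\]
in $\D(\ca)$. A triangle is determined up to isomorphism by any one of its
morphisms. So if $\delta_i=\delta_j$, then $M_i\cong M_j$ in $\D(\ca)$,
and applying $H^0$ gives $M_i\cong M_j$ in $\ca$. Then $x_i$ acts
nontrivially on $M_j$, which forces $i=j$. Hence $i\mapsto\delta_i$ is
injective.
\end{proof}

As in \cite{CN}, by a \emph{Bousfield localization} we mean a right
adjoint to $Q$, and by a \emph{Bousfield colocalization} a left adjoint.

\begin{corollary}\label{bousfield}
The functor $Q$ has no adjoint on either side.
\end{corollary}

\begin{proof}
A right adjoint $\rho$ or a left adjoint $\lambda$ would identify
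$\Hom_{\D(\ca)}(\zz,\Sigma\zz)$ with the small set
$\Hom_{\K(\ca)}(\zz,\rho\Sigma\zz)$ or
$\Hom_{\K(\ca)}(\lambda\zz,\Sigma\zz)$, respectively.
\end{proof}

We have now proved (i), (ii) and (iii). For (iv) we need only the
following observation.

\begin{lemma}\label{pigeon}
For each complex $A$ over $\ca$ there are $i\neq j$ in $I$ such that
$x_i-x_j$ acts as zero on $A$.
\end{lemma}

\begin{proof}
The action of the variables defines a map from $I$ to the small set
$\prod_n\End_\zz(A^n)$, and this map cannot be injective.
\end{proof}

For a triangulated category $\ct$ with small coproducts, \emph{Brown
representability} is the assertion that every homological functor
$\ct^{\rm op}\la\ab$ sending small coproducts in $\ct$ to products has the
form $\Hom_\ct(-,A)$, up to isomorphism. For $\ct^{\rm op}$ it asserts
that every homological functor $\ct\la\ab$ preserving small products has
the form $\Hom_\ct(A,-)$.

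\begin{prop}\label{brown}
Let $\ct$ be $\Ac(\ca)$ or $\K(\ca)$. Then Brown representability fails
for $\ct$ and for $\ct^{\rm op}$.
\end{prop}

\begin{proof}
Let $E$ be the complex of abelian groups
\[
0\la\zz\stackrel{2}{\la}\zz\la\zz/2\la0 .
\]
It is acyclic, and it is nonzero in $\K(\ab)$ because it does not split.
The forgetful functor $U\colon\ct\la\K(\ab)$ preserves triangles, products
and coproducts. Therefore
\[
F=\Hom_{\K(\ab)}(U(-),E)
\qquad\text{and}\qquad
G=\Hom_{\K(\ab)}(E,U(-))
\]
are homological, $F$ sends coproducts to products, and $G$ preserves
products. Let $E_i\in\ct$ be the complex $E$ with $x_i$ acting as the
identity and the other variables as zero. For every $i$, the groups
$F(E_i)$ and $G(E_i)$ contain the nonzero element $\mathrm{id}_E$.

Given any $A\in\ct$, choose $i$ and $j$ by Lemma~\ref{pigeon}. Then
$x_i-x_j$ acts as $0$ on $A$ and as $1$ on $E_i$. Chain maps commute with
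this scalar, so
\[
\Hom_\ct(E_i,A)=0=\Hom_\ct(A,E_i).
\]
Hence $A$ represents neither $F$ nor $G$.
\end{proof}

This completes the proof of the theorem.

\medskip

Corollary~\ref{bousfield} has an equivalent form, also stated in
\cite{CN}: the inclusion $\Ac(\ca)\la\K(\ca)$ has no adjoint on either
side. The equivalence is \cite[Proposition~9.1.18]{Neeman} and its dual,
but Lemma~\ref{pigeon} gives this form directly too. Either adjoint would
supply an acyclic complex representing the restriction to $\Ac(\ca)$ of
$\Hom_{\K(\ca)}(\zz,-)$ or of $\Hom_{\K(\ca)}(-,\zz)$. We show that
neither restriction is representable. Consider the acyclic complexes
\[
P_i:\qquad
\cdots\stackrel{\e}{\la}M_i\stackrel{\e}{\la}M_i
\stackrel{\e}{\la}M_i\stackrel{\e}{\la}\cdots,
\]
with the chain maps $u\colon\zz\la P_i$ and $p\colon P_i\la\zz$ in degree
zero. If $A$ represented the first restriction, then $u$ would factor
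through $A$ in $\K(\ca)$ for every $i$; if it represented the second, then
$p$ would.

Let $A$ be acyclic, and choose $t=x_i-x_j$ as in Lemma~\ref{pigeon}. This
scalar kills $A$ and $\zz$, while on $P_i$ it acts as the differential
$d$. So any $R$-linear map $h$ from $A$ or $\zz$ to $P_i$, of any degree,
satisfies $dh=th=ht=0$. Likewise any such map in the opposite direction
satisfies $hd=0$. Taking $h$ to be a homotopy, we see that $u$ and $p$ are
nonzero in $\K(\ca)$. On the other hand, consider chain maps
\[
\zz\stackrel{a}{\la}A\stackrel{f}{\la}P_i
\qquad\text{and}\qquad
P_i\stackrel{g}{\la}A\stackrel{b}{\la}\zz .
\]
We have $fd=df=0$ and $dg=gd=0$. Thus $a$ and $g$ take values in the
cycles of $A$, while $f$ and $b$ vanish on its boundaries. As $A$ is
acyclic, $fa=0$ and $bg=0$. So for this $i$ neither $u$ nor $p$ factors
through $A$.

\begin{thebibliography}{9}

\bibitem{Brown}
E.~H. Brown, \emph{Cohomology theories}, Ann. of Math. (2) \textbf{75}
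(1962), 467--484.

\bibitem{CN}
C.~Casacuberta and A.~Neeman, \emph{Brown representability does not come
for free}, Math. Res. Lett. \textbf{16} (2009), 1--5.

\bibitem{Chirvasitu}
A.~Chirvasitu, \emph{Injectivity paucity in AB5 categories of oversize
chains}, preprint, 2026, arXiv:2604.20554.

\bibitem{Freyd}
P.~Freyd, \emph{Abelian Categories}, Harper and Row, New York, 1964;
reprinted with a foreword in Repr. Theory Appl. Categ. \textbf{3} (2003).

\bibitem{Krause}
H.~Krause, \emph{Localization theory for triangulated categories},
Triangulated Categories, London Math. Soc. Lecture Note Ser., vol.~375,
Cambridge Univ. Press, Cambridge, 2010, pp.~161--235.

\bibitem{MacLane}
S.~Mac~Lane, \emph{Categories for the Working Mathematician}, Graduate
Texts in Mathematics, vol.~5, Springer-Verlag, New York, 1971.

\bibitem{MS}
G.~C. Modoi and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Brown representability
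often fails for homotopy categories of complexes}, J. K-Theory \textbf{9}
(2012), 151--160.

\bibitem{Neeman}
A.~Neeman, \emph{Triangulated Categories}, Annals of Mathematics Studies,
vol.~148, Princeton Univ. Press, Princeton, NJ, 2001.

\end{thebibliography}

\end{document}
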